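\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Singular spectra of reflectionless operators]
{A Sharp Criterion for the Absence of Singular Spectrum of Reflectionless
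Jacobi, CMV, and Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Jacobi, CMV, or Schr\"odinger operators reflectionless on a
Borel set $\cE$ are purely absolutely continuous on a Borel set $B$ if and only
if no singular probability measure on $B$ has a Hilbert transform that is
locally integrable on $\cE$. We deduce a geometric sufficient condition that
goes beyond weak homogeneity, and show that no condition invariant under $C^1$
diffeomorphisms is both necessary and sufficient, even for Parreau--Widom sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the singular spectrum of whole-line Jacobi, CMV,
and Schr\"odinger operators that are reflectionless on a Borel set $\cE$ of
positive Lebesgue measure. We find a necessary and sufficient condition for all
such operators to be purely absolutely continuous on a given Borel set $B$, the
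case of main interest being $B=\cE$. We assume no regularity of $\cE$ and
nothing about the spectrum outside $\cE$.

We first recall what is known. Absence of singular spectrum was proved by Sodin
and Yuditskii \cite{SY97} for Jacobi operators, and by Gesztesy and Yuditskii
\cite{GY06} for Schr\"odinger operators, when $\cE$ is the whole spectrum and is
homogeneous in Carleson's sense. Gesztesy and Zinchenko \cite{GZ09} obtained a
local version for all three classes. They require $\cE$ to be homogeneous and
separated from the rest of the essential spectrum, and impose a Blaschke-type
condition on the nearby eigenvalues. Poltoratski and Remling
\cite[Theorem 1.1]{PR09} removed both side conditions and showed that it
suffices for $\cE$ to be \emph{weakly homogeneous},
\begin{equation}\label{1.1}
\limsup_{h\downarrow0}\,(2h)^{-1}|\cE\cap(x-h,x+h)|>0
\end{equation}
for all $x\in\cE$ (see also Poltoratski, Simon, and Zinchenko \cite{PSZ10}).
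They also settled the question of point spectrum \cite[Theorem 1.2]{PR09}: no
measure reflectionless on $\cE$ has an atom at $x$ if and only if
\begin{equation}\label{1.2}
\int_{\cE\cap(x-1,x+1)}\frac{dt}{|t-x|}=\infty.
\end{equation}
For Parreau--Widom sets the Direct Cauchy Theorem is another sufficient condition
for absolute continuity (see Yuditskii \cite{Yu11}), and absolute continuity is
itself a hypothesis in the work of Volberg and Yuditskii \cite{VY14} on the
Kotani--Last problem. In the opposite direction, Nazarov, Volberg, and Yuditskii
\cite{NVY07} proposed, and Li \cite{Li26} recently carried out in detail, a
construction of a reflectionless measure with a singular continuous part on a
Parreau--Widom set. To our knowledge, no exact criterion covering singular
continuous spectrum has been available.

To describe ours, write $F_\nu(z)=\int (x-z)^{-1}d\nu(x)$ and
$F_\nu(t)=F_\nu(t+i0)$. We say that $\cE$ \emph{shields} $B$ if
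\begin{equation}\label{1.3}
F_\nu\notin L^1_\loc(\cE)
\end{equation}
for every probability measure $\nu$ supported on a compact Lebesgue null subset
of $B$. Theorems \ref{tJ}, \ref{tC}, and \ref{tS} state that \emph{all operators
reflectionless on $\cE$ are purely absolutely continuous on $B$ if and only if
$\cE$ shields $B$}. For $B=\{x\}$ this condition is \eqref{1.2}. In the Jacobi
case we also determine all singular spectral types that can occur, and the
largest possible spectral weight of a Lebesgue null set $B$:
\begin{equation}\label{1.4}
\sup_H\,(\delta_0,\chi_B(H)\delta_0)
=\exp\Big(-\frac12\inf_{\nu(B)=1}\int_\cE|F_\nu(t)|\,dt\Big).
\end{equation}

The criterion has the following geometric consequences.
\begin{enumerate}[$(a)$]
\item If $A_j$ are disjoint subsets of a bounded part of $\cE$, there is no
singular spectrum on the set of $x$ where
$\sum_j|A_j|^2/\diam(A_j\cup\{x\})^2=\infty$. This implies the sufficiency of
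\eqref{1.1}, applies to sets that are not weakly homogeneous, and is false for
every exponent smaller than $2$ (Theorems \ref{tW} and \ref{tM}).
\item The validity of \eqref{1.2} at every $x\in\cE$ does not exclude singular
continuous spectrum. Neither does any uniform lower bound on the density of $\cE$
that tends to zero with the scale, however slowly (Theorems \ref{tM} and
\ref{tR}).
\item The class of compact sets that shield themselves is invariant under
$C^{1,\gamma}$ diffeomorphisms, $\gamma>0$, but not under $C^1$ diffeomorphisms
(Theorem \ref{tD}). Thus the condition in $(a)$ is not necessary, and
\eqref{1.3} cannot be replaced by any condition that involves lengths and
distances only up to bounded factors.
\end{enumerate}

The main tool is an identity expressing relative entropy through the phases
(Krein functions) of two measures, Theorem \ref{tE}. We have not seen it
elsewhere, although for a point mass it reduces to the classical test for atoms
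in \cite[p.~201]{MP89}. The idea of comparing singular parts by modifying the
phase is due to Poltoratski \cite{Po96} and Poltoratski and Remling \cite{PR09}.
In particular, the sufficiency of \eqref{1.3} is closely related, by duality, to
\cite[Theorem 1.1(b)]{PR09}, according to which the Hilbert transform of any
function in $L^\infty(\cE)$ exists almost everywhere with respect to the singular
part of a reflectionless measure. Our construction for the converse extends the
one used there for a single atom.

Sections \ref{s2}, \ref{s3}, and \ref{s4} treat Jacobi, CMV, and Schr\"odinger
operators, respectively. Section \ref{s5} contains the geometric results. The
entropy identity and the other facts on Herglotz functions are collected in
Appendix \ref{A}, which is independent of the rest of the paper.

\section{Reflectionless Jacobi Operators}\label{s2}

In this section we prove the criterion, together with its quantitative form, for
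bounded Jacobi operators.

Throughout the paper, ``a.e.'', ``null'', and ``singular'' refer to Lebesgue
measure $|\cdot|$. We denote by $\cP$ the set of compactly supported probability
measures on $\bbR$, and by $\cP(K)$ those supported in a compact set $K$. For
$\mu,\nu\in\cP$ we use the \emph{phase} and the \emph{relative entropy},
\begin{equation}\label{2.1}
\xi_\mu(t)=\frac1\pi\arg F_\mu(t+i0)\in[0,1],\qquad
S(\nu|\mu)=\begin{cases}\int\log\frac{d\nu}{d\mu}\,d\nu,&\nu\ll\mu,\\
\infty,&\text{otherwise.}\end{cases}
\end{equation}
If $\nu$ is singular, then $F_\nu(t)$ is real and nonzero a.e., so that
$\xi_\nu=\chi_{\{F_\nu<0\}}$. In this case we put
\begin{equation}\label{2.2}
\xi^\cE_\nu=\tfrac12\chi_\cE+\xi_\nu\,\chi_{\bbR\setminus\cE}.
\end{equation}
An operator is \emph{purely absolutely continuous on $B$} if its spectral
projection vanishes on every null Borel subset of $B$. By inner regularity it
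suffices to test compact subsets. A scalar measure having the same null sets as
the spectral projections is called \emph{maximal}.

Let $a,b\in\ell^\infty(\bbZ)$ with $a(n)>0$ and $b(n)\in\bbR$, and let
\[
(Hf)(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n),\qquad f\in\ell^2(\bbZ).
\]
Write $\mu_n$ for the spectral measure of $\delta_n$; then $\mu_0+\mu_1$ is
maximal. Let $\rho_+/a(0)^2$ and $\rho_-/a(-1)^2$ be the spectral measures of
$\delta_1$ and $\delta_{-1}$ for the compressions of $H$ to $n\ge1$ and
$n\le-1$. The Weyl--Titchmarsh functions
\begin{equation}\label{2.3}
M_+(z)=F_{\rho_+}(z),\qquad M_-(z)=b(0)-z-F_{\rho_-}(z)
\end{equation}
satisfy
\begin{equation}\label{2.4}
F_{\mu_0}=\frac1{M_--M_+},\qquad a(0)^2F_{\mu_1}=\frac{M_+M_-}{M_--M_+}.
\end{equation}
By Favard's theorem, any $b(0)\in\bbR$ and any finite positive measures
$\rho_\pm$ with compact infinite supports arise from some $H$. We refer to
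\cite{Te00} for these facts.

\begin{definition}\label{dJ}
Let $\cE\subset\bbR$ be a Borel set with $|\cE|>0$. We call $H$ reflectionless on
$\cE$, and write $H\in\cR(\cE)$, if $M_+(t+i0)=\ol{M_-(t+i0)}$ for a.e.\
$t\in\cE$.
\end{definition}

By \eqref{2.4}, $F_{\mu_0}$ and $F_{\mu_1}$ are then purely imaginary a.e.\ on
$\cE$.

\begin{definition}\label{dSh}
Let $\cE,B\subseteq\bbR$ be Borel sets, and let $L^1_\loc(\cE)$ be the space of
functions integrable over every bounded Borel subset of $\cE$. We say that $\cE$
shields $B$ if $F_\nu\notin L^1_\loc(\cE)$ whenever $K\subseteq B$ is a compact
null set and $\nu\in\cP(K)$.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{tJ}
Let $\cE,B\subseteq\bbR$ be Borel sets, with $\cE$ bounded and $|\cE|>0$.
\begin{enumerate}[$(i)$]
\item Every $H\in\cR(\cE)$ is purely absolutely continuous on $B$ if and only if
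$\cE$ shields $B$.
\item If $|B|=0$, then
\[
\sup_{H\in\cR(\cE)}\mu_0(B)=\exp\Big(-\frac12\,
\inf_{\nu\in\cP,\ \nu(B)=1}\int_\cE|F_\nu|\,dt\Big).
\]
\item A singular measure in $\cP$ is absolutely continuous with respect to a
maximal spectral measure of some $H\in\cR(\cE)$ if and only if it is equivalent
to a measure $\nu\in\cP$ with $F_\nu\in L^1(\cE)$. In that case $H$ can be chosen
with $\sigma(H)\subseteq\ol\cE\cup\supp\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
We establish two facts. First, suppose that $\mu\in\cP$ satisfies $\xi_\mu=1/2$
a.e.\ on $\cE$. Let $N$ be a null Borel set with $\mu(N)>0$, and put
$\nu=\mu|_N/\mu(N)$. Since $|\xi_\mu-\xi_\nu|=1/2$ a.e.\ on $\cE$, Theorem
\ref{tE} gives
\begin{equation}\label{2.5}
\frac12\int_\cE|F_\nu|\,dt\le S(\nu|\mu)=-\log\mu(N).
\end{equation}
For $H\in\cR(\cE)$ this applies to $\mu=\mu_0$ and to $\mu=(\mu_0+\mu_1)/2$.

Second, for each singular $\nu\in\cP$ there is an $H\in\cR(\cE)$ with
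\begin{equation}\label{2.6}
S(\nu|\mu_0)=\frac12\int_\cE|F_\nu|\,dt,\qquad
\sigma(H)\subseteq\Sigma:=\ol\cE\cup\supp\nu.
\end{equation}
To see this, let $\mu\in\cP$ be the measure with phase $\xi^\cE_\nu$ (cf.\
\eqref{A.2}). Then $S(\nu|\mu)=\frac12\int_\cE|F_\nu|\,dt$ by Theorem \ref{tE},
and $\supp\mu\subseteq\Sigma$ by Lemma \ref{lL}. Write
\[
-1/F_\mu(z)=z-b(0)+F_\rho(z),
\]
where $b(0)\in\bbR$ and $\rho$ is a finite positive measure of compact support.
Since $F_\mu$ is purely imaginary a.e.\ on $\cE$, the density of $\rho$ is
positive a.e.\ on $\cE$. Hence $\rho_-=\frac12\rho|_\cE$ and $\rho_+=\rho-\rho_-$
have infinite supports, and together with $b(0)$ they define a Jacobi operator
$H$. By \eqref{2.3} and \eqref{2.4}, $M_--M_+=1/F_\mu$ and $\mu_0=\mu$. Thus
$\Re M_+=\Re M_-$ a.e.\ on $\cE$. Moreover, $\Im M_+=-\Im M_-$ a.e.\ on $\cE$,
because $\rho_+$ and $\rho_-$ agree there. So $H\in\cR(\cE)$. Finally, $F_\mu$,
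$M_-$, and hence also $a(0)^2F_{\mu_1}=M_-(M_-F_\mu-1)$, are analytic off
$\Sigma$. This proves \eqref{2.6}.

If some $H\in\cR(\cE)$ has a nonzero spectral projection on a compact null set
$K\subseteq B$, then \eqref{2.5} with $\mu=(\mu_0+\mu_1)/2$ and $N=K$ shows that
$\cE$ does not shield $B$. Conversely, if $\nu\in\cP(K)$ and $F_\nu\in L^1(\cE)$,
the operator in \eqref{2.6} satisfies $\nu\ll\mu_0$, so $\mu_0(K)>0$. This proves
$(i)$.

In $(ii)$, the inequality $\le$ is \eqref{2.5} with $\mu=\mu_0$ and $N=B$. The
reverse inequality follows from \eqref{2.6}, since Jensen's inequality gives
$S(\nu|\mu_0)\ge-\log\mu_0(B)$ when $\nu(B)=1$.

For $(iii)$, let $\nu'\ll\mu=(\mu_0+\mu_1)/2$ be singular. Choose a null set $N$
that carries $\nu'$ and on which $d\nu'/d\mu>0$. The measure $\nu$ in
\eqref{2.5} is then equivalent to $\nu'$. The remaining assertions follow from
\eqref{2.6}.
\end{proof}

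In particular, a compact set $\cE$ that does not shield itself admits an operator
$H\in\cR(\cE)$ with singular spectrum and $\sigma(H)\subseteq\cE$. If each
neighborhood of each point of $\cE$ meets $\cE$ in positive measure, as in all
examples below, then $\sigma(H)=\cE$, since $\mu_0$ has positive density a.e.\ on
$\cE$.

\section{Reflectionless CMV Operators}\label{s3}

In this section we transfer the criterion to the unit circle.

Given $\alpha_n\in\bbD$, $n\in\bbZ$, let
\[
\Theta_n=\begin{pmatrix}-\alpha_n&(1-|\alpha_n|^2)^{1/2}\\
(1-|\alpha_n|^2)^{1/2}&\ol{\alpha_n}\end{pmatrix}
\]
act on the span of $\delta_{n-1},\delta_n$, and let
$U=\big(\bigoplus_k\Theta_{2k}\big)\big(\bigoplus_k\Theta_{2k+1}\big)$ be the CMV
operator in $\ell^2(\bbZ)$. For a finite positive measure $\omega$ on $\dD$ put
\[
C_\omega(z)=\int_{\dD}\frac{\zeta+z}{\zeta-z}\,d\omega(\zeta).
\]
Every Carath\'eodory function has the form $ic+C_\omega$ with $c\in\bbR$, and we
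call $\omega$ its measure.

We use the following facts from \cite[Sects.\ 2, 3]{GZ06} and
\cite[Theorem B.4]{GZ09}. Let $f_+$ and $f_-$, with $f_\pm(0)=1$, be the
Carath\'eodory functions of the half-lattice operators built from
$\{\alpha_n\}_{n\ge1}$ and $\{\alpha_n\}_{n\le-1}$. The Weyl--Titchmarsh functions
of $U$ are
\[
M_+=f_+,\qquad M_-=T_{\alpha_0}(-f_-),\qquad
T_\alpha(u)=\frac{\Re(1+\alpha)+i\Im(1-\alpha)u}{i\Im(1+\alpha)+\Re(1-\alpha)u},
\]
and the measure of the Carath\'eodory function
\begin{equation}\label{3.1}
M_{1,1}=\frac{1-M_+M_-}{M_+-M_-}
\end{equation}
is maximal for $U$. Note that $T_\alpha$ is an automorphism of the left
half-plane, and that $T_\alpha(-1)=(\alpha+1)/(\alpha-1)$ runs through this
half-plane as $\alpha$ runs through $\bbD$. By Verblunsky's theorem, therefore,
$M_+$ and $-M_-$ can be any two Carath\'eodory functions whose measures have
infinite support, subject only to $M_+(0)=1$.

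\begin{definition}\label{dC}
Let $\cE,B\subseteq\dD$ be Borel sets with $|\cE|>0$. We call $U$ reflectionless
on $\cE$ if the radial limits satisfy $M_+=-\ol{M_-}$ a.e.\ on $\cE$. We say that
$\cE$ shields $B$ if $C_\omega\notin L^1(\cE)$ for every probability measure
$\omega$ supported on a compact null subset of $B$.
\end{definition}

The next lemma is the analog of Theorem \ref{tH} for the disk.

\begin{lemma}\label{lC}
Let $K\subset\dD$ be a compact null set. There is a Carath\'eodory function that
is real a.e.\ on $\cE$ and whose measure charges $K$ if and only if $\cE$ does
not shield $K$.
\end{lemma}

\begin{proof}
Choose $\zeta_0\in\dD\setminus K$ and put $w(z)=\zeta_0(z-i)/(z+i)$. Then
$w^{-1}(K)$ is a compact null subset of $\bbR$, and
\[
i\,\frac{w(x)+w(z)}{w(x)-w(z)}=\frac{1+xz}{x-z}=z+\frac{1+z^2}{x-z}.
\]
Thus $f\mapsto if\circ w$ is a bijection from Carath\'eodory functions to Herglotz
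functions, which turns the measure $d\omega$ into $(1+x^2)\,d\omega(w(x))$ on
$\bbR$. Moreover, if $\omega$ is the image under $w$ of
$\nu\in\cP(w^{-1}(K))$, then $iC_\omega(w(t))=t+(1+t^2)F_\nu(t)$. Since $C_\omega$
is bounded near $\zeta_0$, we have $C_\omega\in L^1(\cE)$ exactly when
$F_\nu\in L^1_\loc(\bbR\cap w^{-1}(\cE))$. Now apply Theorem \ref{tH}, taking in
its part $(ii)$ a function that has the prescribed phase on all of $\bbR$.
\end{proof}

\begin{theorem}\label{tC}
Let $\cE,B\subseteq\dD$ be Borel sets with $|\cE|>0$. Every CMV operator
reflectionless on $\cE$ is purely absolutely continuous on $B$ if and only if
$\cE$ shields $B$.
\end{theorem}

\begin{proof}
If $U$ is reflectionless on $\cE$, then $M_{1,1}=(1+|M_+|^2)/(2\Re M_+)$ is real
a.e.\ on $\cE$. If $\cE$ shields $B$, Lemma \ref{lC} shows that its measure
charges no compact null subset of $B$.

If $\cE$ does not shield $B$, the lemma provides a Carath\'eodory function $f$,
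real a.e.\ on $\cE$, whose measure charges a compact null set $K\subseteq B$. This
measure has infinite support, as $\Re f>0$ a.e.\ on $\cE$. Write $f(0)=r+is$, and
let $U$ be the CMV operator with $M_\pm=(\pm f-is)/r$. It is reflectionless on
$\cE$, and \eqref{3.1} becomes
\[
M_{1,1}=\frac{f}{2r}+\frac{r^2+s^2}{2rf}.
\]
Both terms are Carath\'eodory functions, so the measure of $M_{1,1}$ charges $K$.
\end{proof}

\section{Reflectionless Schr\"odinger Operators}\label{s4}

In this section we consider $H=-d^2/dx^2+V$ in $L^2(\bbR)$ with a real-valued
potential $V\in L^\infty(\bbR)$.

Let $\psi_\pm(z,\cdot)$ be the solutions of $-\psi''+V\psi=z\psi$ that are square
integrable near $\pm\infty$, and put $m_\pm(z)=\psi_\pm'(z,0)/\psi_\pm(z,0)$. Then
\begin{equation}\label{4.1}
M_{0,0}=\frac1{m_--m_+},\qquad M_{1,1}=\frac{m_+m_-}{m_--m_+}
\end{equation}
are Herglotz functions, and the measure of their sum is maximal for $H$ (see,
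e.g., \cite[App.\ A]{GZ09}).

\begin{definition}\label{dS}
Let $\cE\subset\bbR$ be a Borel set with $|\cE|>0$. We call $H$ reflectionless on
$\cE$ if $m_+(t+i0)=\ol{m_-(t+i0)}$ for a.e.\ $t\in\cE$.
\end{definition}

To construct potentials we use Marchenko's parametrization \cite{Ma91}, in the
form given by Hur, McBride, and Remling.

\begin{lemma}[{\cite{Ma91}, \cite[Theorem 4.1]{HMR16}}]\label{lM}
For every finite positive measure $\tau$ of compact support in $\bbR$ there is a
real-valued $V\in L^\infty(\bbR)$ such that
\[
m_\pm(-k^2)=\mp k+F_\tau(\mp k),\qquad \Re k>0,\ \Im k<0.
\]
\end{lemma}

Boundedness of $V$ is obtained from the cited theorem as follows. For large $R$,
that theorem places $V$ in the translation invariant class of potentials that are
reflectionless on $(0,\infty)$ with spectrum in $[-R^2,\infty)$. Each member of
this class is real analytic, and its measure lives on $(-R,R)$ and satisfies
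$\int(R^2-s^2)^{-1}d\tau(s)\le1$. The standard asymptotics
$m_+(-k^2)=-k-V(0)/(2k)+o(1/k)$ gives $V(0)=-2\tau(\bbR)$, and so
$-2R^2\le V\le0$.

\begin{theorem}\label{tS}
Let $\cE,B\subseteq\bbR$ be Borel sets, with $\cE$ bounded from below and
$|\cE|>0$. Every Schr\"odinger operator with bounded potential that is
reflectionless on $\cE$ is purely absolutely continuous on $B$ if and only if
$\cE$ shields $B$.
\end{theorem}

\begin{proof}
If $H$ is reflectionless on $\cE$, then $M_{0,0}+M_{1,1}$ is purely imaginary
a.e.\ on $\cE$ by \eqref{4.1}. Sufficiency thus follows from Theorem
\ref{tH}\,$(i)$.

Conversely, let $K\subseteq B$ be a compact null set and let $\nu\in\cP(K)$
satisfy $F_\nu\in L^1_\loc(\cE)$. After a translation of the energy we may assume
that $K\subset(-L,0)$ and $\cE\subset(-L,\infty)$ for some $L>0$. Put
\[
h(z)=\exp\Big(-\int_{-L}^0\frac{\xi^\cE_\nu(t)\,dt}{t-z}\Big).
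\]
Then $-h$ is a Herglotz function, analytic off $[-L,0]$ and equal to $-1$ at
infinity. Hence $h=1-F_\rho$ for a finite positive measure $\rho$ on $[-L,0]$. Let
$\tau$ be the even measure whose image under $s\mapsto-s^2$ is $\rho$. Then
\[
k+F_\tau(k)=k+\int\frac{k\,d\tau(s)}{s^2-k^2}=k\,h(-k^2).
\]
Lemma \ref{lM} yields a bounded potential with $m_\pm(z)=\mp\sqrt{-z}\,h(z)$, where
$\Re\sqrt{-z}>0$. The function $M_{0,0}(z)=1/(2\sqrt{-z}\,h(z))$ has phase
$\xi^\cE_\nu$ on $(-L,0)$ and $1/2$ on $(0,\infty)$. Therefore
$m_-=-m_+=1/(2M_{0,0})$ is purely imaginary a.e.\ on $\cE$, so $H$ is
reflectionless on $\cE$. By Theorem \ref{tH}\,$(ii)$, the measure of $M_{0,0}$
charges $K$.
\end{proof}

\section{Geometric Conditions and Examples}\label{s5}

In this section we study how shielding depends on the geometry of $\cE$. We work
on the line; the proof of Lemma \ref{lC} shows how to pass to the circle.

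\begin{theorem}\label{tW}
Let $\cE\subseteq\bbR$ be a Borel set.
\begin{enumerate}[$(i)$]
\item Let $A_j\subseteq\cE$ be pairwise disjoint Borel sets of positive measure
with bounded union, and put
\[
W(x)=\sum_j\frac{|A_j|^2}{\diam(A_j\cup\{x\})^2}.
\]
Then $\cE$ shields the set $\{W=\infty\}$.
\item $($\cite{PR09}$)$ $\cE$ shields the set of all $x$ satisfying \eqref{1.1}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu\in\cP$ be singular. Let $A=A_j$, let $[c-y,c+y]$ be the smallest closed
interval containing $A$, and put $\zeta=F_\nu(c+iy)$. For $s>0$, the harmonic
measure of $(-s,s)$ in $\bbC_+$, composed with $F_\nu$, is a bounded harmonic
function with boundary values $\chi_{\{|F_\nu|<s\}}$ a.e. Consequently,
\[
\frac{|A\cap\{|F_\nu|<s\}|}{2y}\le\int_{\{|F_\nu|<s\}}\frac{y\,dt}{(t-c)^2+y^2}
=\int_{-s}^s\frac{\Im\zeta\,du}{|u-\zeta|^2}\le\frac{2s}{\Im\zeta}.
\]
For $s=|A|\Im\zeta/(8y)$ we find that $|F_\nu|\ge s$ on at least half of $A$.
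Since $\diam(A\cup\{x\})\ge|x-c|+y$,
\[
\int_A|F_\nu|\,dt\ge\frac{|A|^2}{16}\int\frac{d\nu(x)}{(x-c)^2+y^2}
\ge\frac1{16}\int\frac{|A|^2\,d\nu(x)}{\diam(A\cup\{x\})^2}.
\]
Summation over $j$ gives
\begin{equation}\label{5.1}
\int_{\bigcup A_j}|F_\nu|\,dt\ge\frac1{16}\int W\,d\nu,
\end{equation}
which proves $(i)$.

If $\nu$ is carried by the set in $(ii)$, there are $\delta>0$ and a compact null
set $K$ with $\nu(K)>0$ on which the upper limit in \eqref{1.1} exceeds $\delta$.
Suppose that finitely many compact sets $A_j$ disjoint from $K$ have been chosen.
Each $x\in K$ is the center of an open interval $I$, $|I|<1$, that misses these
sets and satisfies $|\cE\cap I|>\delta|I|$. By the Vitali lemma, there are
finitely many disjoint intervals of this kind whose triples cover $K$. In each of
them choose a compact set $A\subseteq(\cE\cap I)\setminus K$ with $|A|>\delta|I|$.
The new sets add at least $\delta^2/9$ to $W$ at every point of $K$. Repeating
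this step, we obtain $W=\infty$ on $K$, and \eqref{5.1} applies.
\end{proof}

Next, we introduce a family of sets for which the criterion can be evaluated
exactly. They are patterned on those in \cite{NVY07} and \cite{Li26}. Below,
$w$ and $v$ are finite words in the letters $0,1$, and $|w|$ is the length of $w$.

\begin{hypothesis}\label{hM}
Let $\eps_w\in(0,1/4]$ and $p_n\in[3/8,5/8]$. Let $\ell_0=1$ and
$\ell_{n+1}=\kappa_n\ell_n$, where
\begin{equation}\label{5.2}
0<\kappa_n\le4^{-n-2},\qquad \kappa_n\le(\eps_v/9)^4\ \text{ for all }|v|=n+1.
\end{equation}
Put $I_\emptyset=[0,1]$. For $|w|=n$, let $I_{w0}$ and $I_{w1}$ be the leftmost and
rightmost closed subintervals of $I_w$ of length $\ell_{n+1}$, and let $J_w$ be the
closed interval of length $\eps_w\ell_n$ centered at $\min I_w+p_n\ell_n$. Set
\[
K=\bigcap_n\bigcup_{|w|=n}I_w,\qquad \cE=K\cup\bigcup_wJ_w.
\]
\end{hypothesis}

The set $\cE$ is compact and $K$ is null. By Theorems \ref{tJ}\,$(i)$ and
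\ref{tW}\,$(ii)$, the bands $J_w$ carry no singular spectrum, so $\cE$ shields
itself if and only if it shields $K$. Recall that a compact subset of $\bbR$ is a
\emph{Parreau--Widom set} if the Green's function $G$ of its complement, with pole
at infinity, tends to zero at each point of the set, and the maxima of $G$ over
the bounded gaps have a finite sum.

\begin{lemma}\label{lMod}
Assume Hypothesis \ref{hM}.
\begin{enumerate}[$(i)$]
\item $\cE$ is a Parreau--Widom set.
\item Let $\nu\in\cP(K)$, and put $q_w=\nu(I_{w0})/\nu(I_w)$ $($or $q_w=1/2$ if
$\nu(I_w)=0)$. Then $F_\nu\in L^1(\cE)$ if and only if
\begin{equation}\label{5.3}
\sum_w\nu(I_w)\big(\eps_w|q_w-p_{|w|}|+\eps_w^2\big)<\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We use the comparison of Green's functions found in \cite[Lemma 3.1]{Li26}.
Regard $G$ as a subharmonic function on $\bbC$, and let $\Gamma_n$ be its supremum
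over the points within distance $\ell_n$ of $\bigcup_{|w|=n}I_w$. Let $|v|=n+1$,
let $c$ be the center of $J_v$, and let $G_v\ge G$ be the Green's function of the
complement of $J_v$. With $u=2(z-c)/|J_v|$ we have
$\log|u|\le G_v(z)\le\log(2|u|+1)$. On the circle $|z-c|=\ell_n$, therefore,
$G\le\Gamma_n$ and $G_v\ge\log(1/\kappa_n)$. By the maximum principle,
$G\le\Gamma_nG_v/\log(1/\kappa_n)$ inside this circle. Within distance $\ell_{n+1}$
of $I_v$ we have $G_v\le\log(9/\eps_v)$, so \eqref{5.2} gives
$\Gamma_{n+1}\le\Gamma_n/4$. Thus $G$ tends to zero at the points of $K$, as it
does on the bands. The bounded gaps of $\cE$ are the two intervals adjacent to
each $J_w$, and they lie in $I_w$. The sum of the maxima is therefore at most
$\sum_n2^{n+1}4^{-n}\Gamma_0<\infty$.

$(ii)$ Let $|w|=n$ and $t=\min I_w+u\ell_n\in J_w$, so that $1/4\le u\le3/4$. For
$n\ge1$, the set $K\setminus I_w$ has distance at least $\ell_{n-1}/2$ from $I_w$.
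Hence, with absolute constants,
\[
F_\nu(t)=\frac{\nu(I_w)}{\ell_n}\Big(\frac{1-q_w}{1-u}-\frac{q_w}{u}
+O(\kappa_n)\Big)+O(1/\ell_{n-1}),
\]
the last term being absent for $n=0$. It follows that
\[
\int_{J_w}|F_\nu|\,dt=\nu(I_w)\int_{|u-p_n|\le\eps_w/2}\frac{|u-q_w|}{u(1-u)}\,du
+O\big(\nu(I_w)\kappa_n+\kappa_{n-1}\big).
\]
The integral on the right is comparable to $\eps_w|q_w-p_n|+\eps_w^2$. The errors
are summable over $w$, since $\sum_n(\kappa_n+2^n\kappa_{n-1})<\infty$.
\end{proof}

\begin{theorem}\label{tM}
Assume Hypothesis \ref{hM} with $p_n=1/2$ and $\eps_w=\eps_{|w|}$.
\begin{enumerate}[$(i)$]
\item $\cE$ shields itself if and only if $\sum_n\eps_n^2=\infty$.
\item Condition \eqref{1.2} holds at every $x\in\cE$ if and only if
$\sum_n\eps_n=\infty$.
\item If $\eps_n\to0$, then \eqref{1.1} fails at every $x\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The series \eqref{5.3} is at least $\sum_n\eps_n^2$, with equality for the uniform
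measure, for which $q_w=1/2$. This gives $(i)$. For $\nu=\delta_x$, $x\in K$, the
series equals $\sum_n(\eps_n/2+\eps_n^2)$, while \eqref{1.2} is obvious on the
bands. This gives $(ii)$. Finally, let $x\in K\cap I_w$, $|w|=n$, and
$\ell_{n+1}<h\le\ell_n$. The interval $(x-h,x+h)$ misses $\cE\setminus I_w$, and it
meets $J_w$ only if $h\ge\ell_n/8$. Hence
\[
|\cE\cap(x-h,x+h)|\le(8\eps_n+2\eps_{n+1}+4\kappa_{n+1})h,
\]
which gives $(iii)$.
\end{proof}

For $\eps_n=\frac14(n+1)^{-1/2}$, the set $\cE$ has density zero on a Cantor
subset, yet all reflectionless operators are purely absolutely continuous on
$\cE$. For $\eps_n=\frac14(n+1)^{-1}$, no reflectionless operator has an eigenvalue
in $\cE$, but some have singular continuous spectrum there. Since
$|J_w|/\diam(J_w\cup\{x\})\ge\eps_w$ for $x\in I_w$, part $(i)$ also shows that the
exponent $2$ in Theorem \ref{tW} cannot be lowered.

The first term in \eqref{5.3} is sensitive to the exact positions of the bands.
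This leads to the following result.

\begin{theorem}\label{tD}
$(i)$ Let $\varphi$ be an increasing $C^1$ diffeomorphism of $\bbR$ with locally
H\"older continuous derivative. Then $\cE$ shields $B$ if and only if
$\varphi(\cE)$ shields $\varphi(B)$.

$(ii)$ There are a Parreau--Widom set $\cE$ that does not shield itself and $C^1$
diffeomorphisms $\varphi$, arbitrarily close to the identity in the $C^1$ norm, such
that $\varphi(\cE)$ is a Parreau--Widom set that shields itself.
\end{theorem}

\begin{proof}
$(i)$ On each compact set we have, for some $\gamma>0$,
\[
\frac{\varphi'(t)}{\varphi(x)-\varphi(t)}-\frac1{x-t}=O(|x-t|^{\gamma-1}).
\]
If $\nu\in\cP$ has null support and $\tilde\nu$ is its image under $\varphi$, then
$\varphi'\cdot(F_{\tilde\nu}\circ\varphi)-F_\nu$ is therefore locally integrable on
$\bbR$. A change of variables gives the claim.

$(ii)$ For $|w|=n$, let $Z(w)$ be the number of zeros in $w$ minus $n/2$, and put
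\[
\eps_w=\begin{cases}\frac14(n+1)^{-2/3},&|Z(w)|\le n^{2/3},\\
\frac14,&\text{otherwise.}\end{cases}
\]
Fix $\kappa_n$ as in \eqref{5.2}. Let $\cE$ and $\cE'$ be the sets of Hypothesis
\ref{hM} corresponding to $p_n=1/2$ and to $p_n'=1/2+\delta(n+1)^{-1/4}$, where
$0<\delta\le1/8$. Choose $\beta\in C_0^\infty((1/8,7/8))$ with $\beta=1$ on
$[1/4,3/4]$, and define
\[
\varphi(t)=t+\sum_n\sum_{|w|=n}\delta(n+1)^{-1/4}\ell_n\,
\beta\big((t-\min I_w)/\ell_n\big).
\]
The terms have disjoint supports, and their $C^1$ norms tend to zero. Hence
$\varphi\in C^1$, with $C^1$ distance $O(\delta)$ from the identity. For small
$\delta$ it is a diffeomorphism. It fixes $K$, translates each band, and maps $\cE$
onto $\cE'$.

For the uniform measure on $K$, Hoeffding's inequality shows that the intervals
$I_w$ with $|w|=n$ and $|Z(w)|>n^{2/3}$ have total mass at most
$2\exp(-2n^{1/3})$. So \eqref{5.3} holds for $\cE$, and $\cE$ does not shield
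itself.

Suppose now that some $\nu\in\cP(K)$ satisfies \eqref{5.3} for $\cE'$. On the
probability space $(K,\nu)$, let $w_n(x)$ be the word of length $n$ with
$x\in I_{w_n}$, and let $X_n$ be the indicator of the event $w_{n+1}=w_n0$. Its
conditional expectation given $w_n$ is $q_{w_n}$. By \eqref{5.3}, almost surely
$\eps_{w_n}\to0$, so that
\begin{equation}\label{5.4}
|Z(w_n)|\le n^{2/3}\ \text{ for all large }n,
\end{equation}
and also $\sum_n(n+1)^{-2/3}|q_{w_n}-p_n'|<\infty$. The series
$\sum_n(n+1)^{-2/3}(X_n-q_{w_n})$ converges almost surely, because its partial sums
form an $L^2$-bounded martingale. Thus $\sum_n(n+1)^{-2/3}(X_n-p_n')$ converges
almost surely, and Kronecker's lemma gives $\sum_{k<n}(X_k-p_k')=o(n^{2/3})$. Hence
\[
Z(w_n)=\sum_{k<n}(X_k-1/2)\ge\delta n^{3/4}+o(n^{2/3}),
\]
contradicting \eqref{5.4}. So $\cE'$ shields itself.
\end{proof}

Finally, we show that the density of $\cE$ may tend to zero arbitrarily slowly in
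the presence of singular continuous spectrum.

\begin{theorem}\label{tR}
Let $\eta:(0,\infty)\to(0,\infty)$ be nondecreasing with $\eta(0+)=0$. There are a
compact set $\cE$ and $h_0>0$ such that
\[
|\cE\cap(x-h,x+h)|\ge h\,\eta(h),\qquad x\in\cE,\ 0<h\le h_0,
\]
and such that some Jacobi operator $H\in\cR(\cE)$ with $\sigma(H)=\cE$ has
nonempty singular continuous spectrum.
\end{theorem}

\begin{proof}
Put $K_0=[0,1]$ and $d_0=1$. Suppose that $K_k$ is a union of disjoint closed
intervals of length $d_k$. Divide each of them into at least two equal cells, of a
length $2d_{k+1}$ so small that $\eta(4d_{k+1})\le4^{-k-1}/96$. Let $K_{k+1}$ be the
union of the closed left halves of the cells. In the middle of each right half
place a closed interval of length $4^{-k-1}d_{k+1}$, and let $D_k$ be the union of
these intervals. Then $|K_k|=2^{-k}$ and $|D_k|=8^{-k-1}$, and
$\cE=\bigcap_kK_k\cup\bigcup_kD_k$ is compact.

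Let $x\in\cE$ and $4d_{k+1}\le h\le4d_k$, $k\ge1$. If $x\in K_k$, then $(x-h,x+h)$
meets the component of $x$ in an interval of length at least
$\max(h/4,4d_{k+1})$. At least a third of this interval consists of whole cells, so
$|D_k\cap(x-h,x+h)|\ge4^{-k}h/96$. If $x\notin K_k$, then $x$ lies in a component of
some $D_j$ with $j<k$, whose length is at least $4^{-k}d_k\ge4^{-k-1}h$. In both
cases $|\cE\cap(x-h,x+h)|\ge4^{-k}h/96\ge h\,\eta(h)$. So we may take $h_0=4d_1$.

Let $\nu$ be the probability measure on $\bigcap_kK_k$ that gives equal mass to the
components of each $K_k$. It is singular and has no atoms. Put
$d\nu_k=2^k\chi_{K_k}dt$. The measures $\nu$ and $\nu_{k+1}$ give the same mass
$2^{k+1}d_{k+1}$ to each component $I$ of $K_{k+1}$, and
$\dist(D_k,K_{k+1})\ge3d_{k+1}/8$. For $t\in D_k$, therefore,
\[
|F_\nu(t)-F_{\nu_{k+1}}(t)|\le\sum_I\frac{2^{k+1}d_{k+1}^2}{\dist(t,I)^2}\le C2^k
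\]
with an absolute constant $C$. On $D_k$ the function $F_{\nu_{k+1}}$ is real, and
$\|\Re F_{\nu_{k+1}}\|_{L^2(\bbR)}=\pi2^{(k+1)/2}$ because the Hilbert transform is
an isometry. By the Cauchy--Schwarz inequality,
\[
\int_{D_k}|F_\nu|\,dt\le C2^k8^{-k-1}+\pi2^{-k-1}.
\]
Hence $F_\nu\in L^1(\cE)$. Theorem \ref{tJ}\,$(iii)$ and the remark after its proof
complete the argument.
\end{proof}

\appendix
\section{Herglotz Functions and Relative Entropy}\label{A}

We recall the exponential representation of Herglotz functions and then prove the
entropy identity used above.

A Herglotz function $m:\bbC_+\to\bbC_+$ has finite nonzero boundary values a.e. Its
\emph{measure} is the vague limit of $\pi^{-1}\Im m(t+iy)\,dt$ as $y\downarrow0$,
and its \emph{phase} is $\xi(t)=\pi^{-1}\arg m(t+i0)\in[0,1]$. One has \cite{AD56}
\begin{equation}\label{A.1}
m(z)=|m(i)|\exp\int_\bbR\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt,
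\end{equation}
and every measurable $\xi:\bbR\to[0,1]$, other than the constants $0$ and $1$, is
the phase of a Herglotz function. If $\mu\in\cP([a,b])$, then $\xi_\mu=0$ on
$(-\infty,a)$, $\xi_\mu=1$ on $(b,\infty)$, and
\begin{equation}\label{A.2}
F_\mu(z)=\frac1{b-z}\exp\int_a^b\frac{\xi_\mu(t)\,dt}{t-z}.
\end{equation}
Conversely, for any measurable function $[a,b]\to[0,1]$ in place of $\xi_\mu$, the
right-hand side is a Herglotz function, analytic off $[a,b]$ and asymptotic to
$-1/z$. It is therefore $F_\mu$ for a unique $\mu\in\cP([a,b])$. By \eqref{A.2},
a.e.\ convergence of phases implies weak convergence in $\cP([a,b])$.

We also use two standard properties of relative entropy: $S(\nu|\mu)\ge0$, and $S$
is jointly lower semicontinuous under weak convergence
\cite[Lemmas 1.4.1, 1.4.3]{DE97}.

The following lemma is an elementary case of the comparison in
\cite[Lemma 3.7]{Po96}.

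\begin{lemma}\label{lL}
Let $m,\tilde m$ be Herglotz functions with measures $\mu,\tilde\mu$, whose phases
agree a.e.\ on an open set $O\subseteq\bbR$. Then $h=\tilde m/m$ continues
analytically across $O$, is positive on $O$, and $d\tilde\mu=h\,d\mu$ on $O$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{A.1}. Next, write
$\Im\tilde m=\Re h\,\Im m+\Im h\,\Re m$ at the point $x+iy$. Locally uniformly for
$x\in O$, we have $\Re h(x+iy)\to h(x)$ and $\Im h(x+iy)=O(y)$. Moreover,
$y\Re m(x+iy)$ is locally bounded and tends to zero for every $x$. Integrating
against a continuous function of compact support in $O$ and letting $y\downarrow0$
proves the last assertion.
\end{proof}

\begin{theorem}\label{tE}
Let $\mu,\nu\in\cP$, with $\nu$ singular. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{A.3}
S(\nu|\mu)=\int_\bbR|F_\nu(t)|\,|\xi_\mu(t)-\xi_\nu(t)|\,dt.
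\end{equation}
\end{theorem}

\begin{proof}
Denote the right-hand side by $Q(\nu,\mu)$, and fix an interval $[a,b]$ containing
both supports. Since $\xi_\nu=\chi_{\{F_\nu<0\}}$ and $0\le\xi_\mu\le1$, the
integrand equals $(\xi_\mu-\xi_\nu)F_\nu$ a.e.

First, suppose that $K=\supp\nu$ is null. Put $O_n=\{t:\dist(t,K)<1/n\}$ and
\[
\phi_n=(\xi_\mu-\xi_\nu)\chi_{\bbR\setminus O_n},\qquad
L_n(x)=\int\frac{\phi_n(t)\,dt}{t-x},\quad x\in O_n.
\]
The function $\phi_n$ vanishes off $[a,b]$. By Fubini's theorem,
\[
Q_n:=-\int L_n\,d\nu=\int\phi_nF_\nu\,dt
=\int_{\bbR\setminus O_n}|F_\nu|\,|\xi_\mu-\xi_\nu|\,dt,
\]
and $Q_n\uparrow Q(\nu,\mu)$ because $|K|=0$. The functions $\xi_\nu+\phi_n$ and
$\xi_\mu-\phi_n$ take values in $[0,1]$, so they are the phases of measures
$\mu_n'$ and $\mu_n''$ in $\cP([a,b])$. By \eqref{A.2} and Lemma \ref{lL},
\[
d\mu_n'=e^{L_n}d\nu\quad\text{and}\quad d\mu_n''=e^{-L_n}d\mu\quad\text{on }O_n.
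\]
The first relation gives $S(\nu|\mu_n')=Q_n$. Since $\xi_\nu+\phi_n\to\xi_\mu$ a.e.,
we have $\mu_n'\to\mu$ weakly, and lower semicontinuity yields
$S(\nu|\mu)\le Q(\nu,\mu)$. If $S(\nu|\mu)<\infty$, the second relation gives
\[
0\le S(\nu|\mu_n'')=S(\nu|\mu)+\int L_n\,d\nu=S(\nu|\mu)-Q_n.
\]
Hence $Q(\nu,\mu)\le S(\nu|\mu)$, and \eqref{A.3} holds in this case.

Next, let $\nu$ be an arbitrary singular measure in $\cP$. Choose increasing compact
null sets $K_j$ with $0<\nu(K_j)\to1$, and put $\nu_j=\nu|_{K_j}/\nu(K_j)$. Then
$\nu_j\to\nu$ in total variation, so $F_{\nu_j}\to F_\nu$ in measure by the
weak-type inequality for the Hilbert transform. Passing to a subsequence, we may
assume that $F_{\nu_j}\to F_\nu$ a.e., and hence $\xi_{\nu_j}\to\xi_\nu$ a.e.

If $S(\nu|\mu)<\infty$, then $\log(d\nu/d\mu)\in L^1(\nu)$, and therefore
$Q(\nu_j,\mu)=S(\nu_j|\mu)\to S(\nu|\mu)$. Fatou's lemma gives
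$Q(\nu,\mu)\le S(\nu|\mu)$.

For the reverse inequality, let $Y_n=\{t\in[a,b]:\sup_j|F_{\nu_j}(t)|\le n\}$. These
sets increase to a set of full measure in $[a,b]$. Let $\mu_{j,n}$ and
$\mu_{\infty,n}$ be the measures whose phases equal $\xi_\mu$ on $Y_n$, and equal
$\xi_{\nu_j}$ and $\xi_\nu$, respectively, off $Y_n$. Then
$\mu_{j,n}\to\mu_{\infty,n}$ weakly as $j\to\infty$. By lower semicontinuity, the
first case, and dominated convergence,
\[
S(\nu|\mu_{\infty,n})\le\liminf_{j\to\infty}S(\nu_j|\mu_{j,n})
=\lim_{j\to\infty}\int_{Y_n}|F_{\nu_j}|\,|\xi_\mu-\xi_{\nu_j}|\,dt\le Q(\nu,\mu).
\]
Since $\mu_{\infty,n}\to\mu$ weakly, it follows that $S(\nu|\mu)\le Q(\nu,\mu)$.
\end{proof}

We conclude with the local form needed in Sections \ref{s3} and \ref{s4}.

\begin{theorem}\label{tH}
Let $\cE\subseteq\bbR$ be a Borel set, $K$ a compact null subset of a bounded
interval $(a,b)$, and $m$ a Herglotz function.
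\begin{enumerate}[$(i)$]
\item If $m$ is purely imaginary a.e.\ on $\cE$ and its measure charges $K$, then
$F_\nu\in L^1_\loc(\cE)$ for some $\nu\in\cP(K)$.
\item If $\nu\in\cP(K)$, $F_\nu\in L^1_\loc(\cE)$, and $m$ has phase $\xi^\cE_\nu$ on
$(a,b)$, then $\nu$ is absolutely continuous with respect to the measure of $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu\in\cP([a,b])$ have the same phase as $m$ on $(a,b)$. By Lemma \ref{lL},
$\mu$ and the measure of $m$ are equivalent on $(a,b)$. In case $(i)$, put
$\nu=\mu|_K/\mu(K)$. Then \eqref{A.3} gives
\[
\frac12\int_{\cE\cap(a,b)}|F_\nu|\,dt\le S(\nu|\mu)=-\log\mu(K)<\infty,
\]
and $F_\nu$ is bounded off $(a,b)$. In case $(ii)$, \eqref{A.3} gives
$S(\nu|\mu)=\frac12\int_{\cE\cap(a,b)}|F_\nu|\,dt<\infty$, so $\nu\ll\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD56} N.\ Aronszajn and W.\ F.\ Donoghue, \emph{On exponential
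representations of analytic functions in the upper half-plane with positive
imaginary part}, J.\ Analyse Math.\ \textbf{5} (1956/57), 321--388.

\bibitem{DE97} P.\ Dupuis and R.\ S.\ Ellis, \emph{A Weak Convergence Approach to
the Theory of Large Deviations}, Wiley, New York, 1997.

\bibitem{GY06} F.\ Gesztesy and P.\ Yuditskii, \emph{Spectral properties of a class
of reflectionless Schr\"odinger operators}, J.\ Funct.\ Anal.\ \textbf{241} (2006),
486--527.

\bibitem{GZ06} F.\ Gesztesy and M.\ Zinchenko, \emph{Weyl--Titchmarsh theory for CMV
operators associated with orthogonal polynomials on the unit circle}, J.\ Approx.\
Theory \textbf{139} (2006), 172--213.

\bibitem{GZ09} F.\ Gesztesy and M.\ Zinchenko, \emph{Local spectral properties of
reflectionless Jacobi, CMV, and Schr\"odinger operators}, J.\ Differential Equations
\textbf{246} (2009), 78--107; arXiv:0803.3177.

\bibitem{HMR16} I.\ Hur, M.\ McBride, and C.\ Remling, \emph{The Marchenko
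representation of reflectionless Jacobi and Schr\"odinger operators}, Trans.\ Amer.\
Math.\ Soc.\ \textbf{368} (2016), 1251--1270; arXiv:1401.7704.

\bibitem{Li26} L.\ Li, \emph{Reflectionless measures with singular continuous
components on Widom sets}, preprint, arXiv:2609.27133.

\bibitem{Ma91} V.\ A.\ Marchenko, \emph{The Cauchy problem for the KdV equation with
non-decreasing initial data}, in \emph{What is Integrability?}, Springer, Berlin,
1991, pp.\ 273--318.

\bibitem{MP89} M.\ Martin and M.\ Putinar, \emph{Lectures on Hyponormal Operators},
Birkh\"auser, Basel, 1989.

\bibitem{NVY07} F.\ Nazarov, A.\ Volberg, and P.\ Yuditskii, \emph{Reflectionless
measures with a point mass and singular continuous component}, preprint,
arXiv:0711.0948.

\bibitem{Po96} A.\ Poltoratski, \emph{The Krein spectral shift and rank one
perturbations of spectra}, arXiv:math/9601206.

\bibitem{PR09} A.\ Poltoratski and C.\ Remling, \emph{Reflectionless Herglotz
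functions and Jacobi matrices}, Comm.\ Math.\ Phys.\ \textbf{288} (2009), 1007--1021.
Theorem numbers refer to arXiv:0805.4439.

\bibitem{PSZ10} A.\ Poltoratski, B.\ Simon, and M.\ Zinchenko, \emph{The Hilbert
transform of a measure}, J.\ Anal.\ Math.\ \textbf{111} (2010), 247--265.

\bibitem{SY97} M.\ Sodin and P.\ Yuditskii, \emph{Almost periodic Jacobi matrices with
homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of
character-automorphic functions}, J.\ Geom.\ Anal.\ \textbf{7} (1997), 387--435.

\bibitem{Te00} G.\ Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear
Lattices}, Amer.\ Math.\ Soc., Providence, RI, 2000.

\bibitem{VY14} A.\ Volberg and P.\ Yuditskii, \emph{Kotani--Last problem and Hardy
spaces on surfaces of Widom type}, Invent.\ Math.\ \textbf{197} (2014), 683--740.

\bibitem{Yu11} P.\ Yuditskii, \emph{On the Direct Cauchy Theorem in Widom domains:
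positive and negative examples}, Comput.\ Methods Funct.\ Theory \textbf{11} (2011),
395--414.

\end{thebibliography}

\end{document}
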